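\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{Asymptotic enumeration of minimal automata: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bassino, David and Sportiello found the asymptotic probability that a
random accessible deterministic complete automaton is minimal, for $n$
states, $k\ge2$ letters, and states that are terminal with probability
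$b$. We give a short, self-contained proof of their theorem, including
the sharp order $n^{-k+2}$ and the constant in the probability of
non-minimality. The main term comes from an exact birthday-type product,
and the error term from a single union bound. No estimate for the number
of accessible automata is needed.
\end{abstract}

\section{Introduction}

Every regular language is recognized by a unique smallest deterministic
complete automaton. Counting the languages of a given state complexity
thus amounts to counting minimal automata. Such counts are a starting
point for random generation and for the average-case analysis of
algorithms on regular languages.

The larger class of accessible automata is well understood.
Korshunov~\cite{Kor} obtained its asymptotic size, and Bassino and
Nicaud~\cite{BN} expressed his result through Stirling numbers, using an
encoding by breadth-first search. Carayol and Nicaud~\cite{CN} studied
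accessible automata as the accessible parts of larger, unconstrained
ones. Amri and Chassaing~\cite{AC} rederived Korshunov's formula from the
coupon collector process.

What proportion of the accessible automata is minimal? For one letter the
limit is $1/2$~\cite{Nic}, and for two letters experiments gave about
$85.32\%$~\cite{BDN}. Bassino, David and Sportiello~\cite{BDS} answered
the question for every $k\ge2$, by showing that the dominant obstruction
is a pair of states with identical outgoing transitions. They count these
pairs by Brun's sieve, with moments obtained from the asymptotics of
Stirling numbers and the Gaussian fluctuations of random tableaux. They
exclude the other obstructions by a case analysis and a simultaneous
exploration from two states, carried out for independent transitions and
transferred to accessible automata by a local estimate from~\cite{CN}.
For independent transitions, Berend and Kontorovich~\cite{BK} later
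estimated the size of the minimized automaton, and Carrasco and
Yovine~\cite{CY} proved minimality with high probability for $k\ge3$, in
a more general setting. Neither work gives the proportion found
in~\cite{BDS}.

Here we prove the theorem of~\cite{BDS} in full, using only the
inequalities of Kolmogorov and of Azuma and Hoeffding. Two observations
shorten the argument. First, any $m$ prescribed transitions occur in a
random \emph{accessible} automaton with probability at most $(3/n)^m$,
as long as $m\le n/6$. All the minor obstructions then fall to one union
bound. Second, given the shape of the breadth-first search tree, the
probability of avoiding the main obstruction is an explicit product. This
product is concentrated so strongly that a very crude lower bound on the
probability of accessibility suffices to evaluate it.

Several ingredients are borrowed. The division into a main obstruction
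and a rare remainder is that of~\cite{BDS}, as is the conditioning on the
backbone of the search. The encoding comes from~\cite{BN,AMR}. The
comparison with a larger random automaton is the idea of~\cite{CN}; the
resulting process also appears in~\cite{BK,AC}, and its geometric waiting
times in~\cite{BDS}. A union bound over the classes of a congruence is
used in~\cite{CY}. Excluding repeated tuples of successors state by state
is familiar from the enumeration of compacted trees~\cite{EFW}.

Section~\ref{sec:statement} fixes the notation and states the theorem.
Section~\ref{sec:structure} reduces it to two propositions, which are
proved in Section~\ref{sec:proofs}. Section~\ref{sec:algo} records two
algorithmic consequences.

\section{Statement of the result}\label{sec:statement}

We write $[n]=\{1,\dots,n\}$, and $\one[E]$ for the indicator of $E$. The
integer $k\ge2$ and the real number $0<b<1$ are fixed. Constants depend
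only on them, and $n$ is assumed large.

A \emph{transition structure} consists of an initial state $q_0\in[n]$
and a map $\delta:[n]\times[k]\to[n]$, extended to words as usual. We
call the elements of $[n]\times[k]$ \emph{slots}. A \emph{transition} is
a triple $(p,a,q)$ with $\delta(p,a)=q$; its source is $p$ and its target
is $q$. The structure is \emph{accessible} if every state can be reached
from $q_0$. An \emph{automaton} is a structure together with a set
$\cT\subseteq[n]$ of terminal states, and the \emph{colour} of a state
records whether it is terminal. Two states $p,q$ are \emph{equivalent},
written $p\sim q$, if $\delta(p,x)$ and $\delta(q,x)$ have the same
colour for every word $x$. An accessible automaton is \emph{minimal} if
no two distinct states are equivalent.

Under the measure $\PP$, the structure is uniform among the accessible
ones, and each state is independently terminal with probability $b$.
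Taking $b=1/2$ gives the uniform measure on accessible automata. An
accessible structure has no non-trivial automorphism, so the probability
of being minimal is the same if we impose $q_0=1$, or count structures up
to isomorphism. We leave $q_0$ free, so that $\PP$ is invariant under all
permutations of the states.

\begin{theorem}[Bassino, David and Sportiello]\label{thm:main}
Let $\omega=\omega_k$ be the solution in $(0,1)$ of
$-k\omega=\ln(1-\omega)$, and set
\[
c_k=\tfrac12\,\omega^k,\qquad \beta=1-2b(1-b)=b^2+(1-b)^2 .
\]
Then
\[
\PP(\text{the automaton is minimal})
=\exp\big(-\beta c_k\,n^{2-k}\big)+o\big(n^{2-k}\big).
\]
\end{theorem}

For $k=2$ the probability tends to $e^{-\beta c_2}$, which is about
$0.8532$ when $b=1/2$. For $k\ge3$ the probability of \emph{not} being
minimal is asymptotic to $\beta c_kn^{2-k}$.

\begin{definition}
The \emph{row} of a state $p$ is $(\delta(p,1),\dots,\delta(p,k))$. Two
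distinct states are \emph{twins} if they have the same row and the same
colour.
\end{definition}

\begin{remark}\label{rem:twins}
Twins are equivalent, so a minimal automaton has no twins. In the
language of~\cite{BDS}, twins form an M-motif whose two states have the
same colour.
\end{remark}

The formula has a simple heuristic reading. In a structure with $N$
states and independent uniform transitions, about $\omega N$ states are
accessible. Our $n$ rows should therefore behave like independent draws
among $(n/\omega)^k$ possibilities. There are about $\beta n^2/2$ pairs
of states of equal colour, and the birthday problem predicts that there
are no twins with probability $\exp(-\beta c_kn^{2-k})$.

\section{Structure of the proof}\label{sec:structure}

Let $P_{\rm rare}$ be the probability that the automaton has no twins and
is nevertheless not minimal. By Remark~\ref{rem:twins},
\[
\PP(\text{minimal})=\PP(\text{no twins})-P_{\rm rare},
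\]
so Theorem~\ref{thm:main} follows from the next two statements.

\begin{proposition}\label{prop:rare}
$P_{\rm rare}=O\big(n^{1-k}(\ln n)^{2k}\big)$.
\end{proposition}

\begin{proposition}\label{prop:twins}
$\PP(\text{no twins})=\exp(-\beta c_kn^{2-k})+o(n^{2-k})$.
\end{proposition}

Both proofs use the \emph{breadth-first search}. It starts from
$v_1=q_0$, reads the rows of $v_1,v_2,\dots$ in turn, each from left to
right, and gives the next unused name $v_j$ to each state met for the
first time. The transitions that discover a new state form the
\emph{search tree}, which spans an accessible structure.

Both proofs also use the following fact. Call a set $S$ of slots
\emph{spare} if every state can be reached from $q_0$ without using $S$.
This property depends only on $q_0$ and the values of $\delta$ outside
$S$. It holds whenever the search tree avoids $S$.

\begin{lemma}\label{lem:spare}
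Fix a set $S$ of slots, and condition on $q_0$ and the values of $\delta$
outside $S$. If $S$ is spare, the values of $\delta$ on $S$ are
independent and uniform in $[n]$.
\end{lemma}

\begin{proof}
Each of the $n^{|S|}$ ways of filling $S$ gives an accessible structure.
\end{proof}

Finally, we recall the two classical inequalities that we need.
\begin{itemize}
\item (Kolmogorov, see~\cite{Dur}.) For independent centred variables
whose variances have sum $V$, the probability that some partial sum
exceeds $t$ in absolute value is at most $V/t^2$.
\item (Azuma--Hoeffding~\cite{Azu,Hoe}.) A sum of at most $n$ martingale
differences, each bounded by $d$ in absolute value, exceeds $t$ in
absolute value with probability at most $2\exp(-t^2/(2nd^2))$.
\end{itemize}

\section{Proofs of the lemmas}\label{sec:proofs}

\subsection{Non-minimal automata without twins}

\begin{lemma}\label{lem:spread}
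Let $\Phi$ be a set of $m\le n/6$ triples $(p,a,q)$ with distinct slots
$(p,a)$. The probability that all of them are transitions is at most
$(3/n)^m$.
\end{lemma}

\begin{proof}
Write $F\subseteq\delta$ when all the triples of $F$ are transitions. For
$F\subseteq\Phi$, let $E_F$ be the event that $\Phi\subseteq\delta$ and
that $F$ is the part of $\Phi$ lying in the search tree. On $E_F$ the
slots of $\Phi\setminus F$ form a spare set, so Lemma~\ref{lem:spare}
gives
\[
\PP(E_F)\le n^{-(m-|F|)}\,\PP(F\subseteq\delta).
\]
Suppose that $E_F$ is not empty, and list $F$ in the order in which it is
read in one fixed structure of $E_F$. The target of each triple then
differs from its own source and from the sources and targets of all
earlier triples. At least $n-2m$ states have this property, and
conditionally on the earlier triples being transitions they are equally
likely targets, by permutation invariance. Hence
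$\PP(F\subseteq\delta)\le(n-2m)^{-|F|}$ and $\PP(E_F)\le(n-2m)^{-m}$.
Summing over the $2^m$ sets $F$ gives $(2/(n-2m))^m\le(3/n)^m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rare}]
A \emph{congruence} is an equivalence relation on the states such that,
for every letter $a$, the map $\delta(\cdot,a)$ sends each class into a
single class. For $p\ne q$, let $\theta_{pq}$ be the smallest congruence
relating $p$ and $q$, and let $U_{pq}$ be the union of its classes of
size at least two. Both depend on $\delta$ alone. As $\sim$ is itself a
congruence, $p\sim q$ implies that every class of $\theta_{pq}$ is
monochromatic. Put $u_0=2(k+1)\ln n/\ln(1/\beta)$.

\emph{Large congruences.} Given $\delta$, a class of size $r\ge2$ is
monochromatic with probability $b^r+(1-b)^r\le\beta^{r/2}$, independently
of the other classes. So the probability that $p\sim q$ for some pair
with $|U_{pq}|>u_0$ is at most $n^2\beta^{u_0/2}=n^{1-k}$.

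\emph{Small congruences.} Suppose that there are no twins, and that
$p\sim q$ for a pair such that $U=U_{pq}$ has size $u\le u_0$. Let
$C\subseteq U$ be a class of $\theta_{pq}$. For each letter $a$, the set
$\delta(C,a)$ lies in one class, so it is a single state or is contained
in $U$. The states of $C$ share a colour and are not twins, so for at
least one letter $\delta(C,a)$ is not a single state. Thus $C$ has at
most $k-1$ successors outside $U$. Since $U$ contains at most $u/2$
classes, all $ku$ transitions with source in $U$ end in $U\cup W$, for
some set $W$ of $\lfloor(k-1)u/2\rfloor$ states.

For a given $u$ there are at most $n^{(k+1)u/2}$ pairs $(U,W)$, and at
most $(ku)^{ku}$ ways to choose these transitions. By
Lemma~\ref{lem:spread}, the probability that one such configuration
occurs is at most
\[
n^{(k+1)u/2}\,(ku)^{ku}\,(3/n)^{ku}\le\rho^u,
\qquad \rho=(3ku_0)^k\,n^{-(k-1)/2}.
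\]
As $\rho\to0$, the sum over $2\le u\le u_0$ is
$O(\rho^2)=O(n^{1-k}(\ln n)^{2k})$.
\end{proof}

\subsection{The probability of having no twins}

We begin with a bound that will dispose of the first rows of the search.

\begin{lemma}\label{lem:early}
For $i<j$, the states $v_i$ and $v_j$ have the same row with probability
at most $n^{-k}$.
\end{lemma}

\begin{proof}
Fix a state $p$, let $S=\{p\}\times[k]$, and condition on $q_0$ and the
values of $\delta$ outside $S$. These data determine whether $v_j=p$ and,
if so, the row of $v_i$. If $v_j=p$ and the two rows agree, the row of
$p$ discovers no new state, so $S$ is spare. By Lemma~\ref{lem:spare},
the rows agree with probability at most $n^{-k}$ given $v_j=p$. This
holds for every $p$.
\end{proof}

The \emph{code} of an accessible structure is the word $w_1\cdots w_{kn}$
defined by $\delta(v_j,a)=v_{w_{k(j-1)+a}}$. For any word of positive
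integers, define the \emph{heights} $h_0=1$ and $h_t=\max(h_{t-1},w_t)$,
and call the sequence $(h_t)$ its \emph{backbone}. In a code, $h_t$ is
the number of states known after $t$ transitions have been read. The
codes are exactly the words of length $kn$ such that $w_t\le h_{t-1}+1$
for all $t$ and
\begin{equation}\label{eq:code}
h_{k\ell}\ge\ell+1\quad(1\le\ell<n),\qquad h_{kn}\le n .
\end{equation}
Indeed these conditions are necessary, and a word satisfying them, read
as a transition table with $q_0=1$, is an accessible structure with
$v_j=j$. Each code comes from $n!$ structures, so under $\PP$ the code is
uniform.

The colours of $v_1,\dots,v_n$ are independent of the structure and of
each other. \emph{We condition on this sequence of colours until the last
step of the proof}; all estimates will be uniform in it. Let $s_j$ be the
number of $i<j$ such that $v_i$ has the colour of $v_j$.

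Row $j$ of a word is its $j$-th block of $k$ letters. Let
$y_j=h_{k(j-1)}$ be the height before this row, and call the row
\emph{flat} if $h_{kj}=y_j$. Set
\[
X_j=\one[\text{row $j$ is flat}]\;\frac{s_j}{y_j^{\,k}} .
\]
In a code $y_j\ge j$, and hence $0\le X_j\le j^{1-k}$.

\begin{lemma}\label{lem:product}
Given the backbone, the probability that there are no twins among
$v_1,\dots,v_m$ is $\prod_{j\le m}(1-X_j)$.
\end{lemma}

\begin{proof}
The conditions~\eqref{eq:code} involve only the backbone. Given the
backbone, therefore, $w_t=h_t$ wherever the height increases, and the
other letters are independent, with $w_t$ uniform in $[h_t]$. Reveal the
rows in order, and suppose that there are no twins among
$v_1,\dots,v_{j-1}$. If row $j$ is not flat, it contains a new letter and
repeats no earlier row. If it is flat, it is uniform in $[y_j]^k$, and
the $s_j$ earlier rows of its colour are distinct elements of this set.
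In both cases $v_j$ has an earlier twin with probability exactly $X_j$.
\end{proof}

To evaluate the product, put $N=\lceil n/\omega\rceil$ and let $\QQ$ be
the law of the following infinite random word. When the current height is
$y$, the next letter is each of $1,\dots,y$ with probability $1/N$, and
is $y+1$ with probability $1-y/N$. (One draws uniformly from $[N]$ and
renames the values in order of appearance.) Let $\cC$ be the event that
the first $kn$ letters form a code. Every code has the same probability
$N^{-(kn-n+1)}\prod_{y<n}(1-y/N)$, so
\begin{equation}\label{eq:cond}
\text{the law of the code under $\PP$ is }\ \QQ(\,\cdot\mid\cC).
\end{equation}
The next lemma is the only place where the equation defining $\omega$ is
used.

\begin{lemma}\label{lem:cost}
$\QQ(\cC)\ge\exp(-O(n^{2/3}))$.
\end{lemma}

\begin{proof}
For $y\le n$, let $g_y$ be the number of letters drawn at height $y$,
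including the one that raises the height. The $g_y$ are independent, with
$\QQ(g_y>r)=(y/N)^r$ for integers $r\ge0$. As $y/N\le\omega<1$, their
means and variances are bounded. The height reaches $\ell+1$ at time
$G_\ell=g_1+\dots+g_\ell$, so
\[
\cC=\{\,G_\ell\le k\ell\ \text{ for all }\ell<n,\ \text{ and }\ G_n>kn\,\}.
\]
Comparing a sum with an integral, the mean of $G_\ell$ is, uniformly in
$\ell\le n$,
\[
M_\ell=\sum_{y\le\ell}\frac1{1-y/N}=k\ell-n f(\ell/n)+O(1),
\qquad f(x)=kx+\frac{\ln(1-\omega x)}{\omega}.
\]
The function $f$ is strictly concave, $f(0)=0$, and $f(1)=0$ by the
definition of $\omega$. So $f(x)\ge2c\min(x,1-x)$ on $[0,1]$, where
$c=f(1/2)>0$. With $L=\lceil n^{2/3}\rceil$, we get
\[
M_n=kn+O(1),\qquad M_\ell\le k\ell-cL\quad(L\le\ell\le n-L).
\]
For a large integer constant $K$, consider the three independent events
\begin{enumerate}
\item[(i)] $g_y=1$ for $y\le L$ and for $n-L<y<n$;
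\item[(ii)] $|(G_\ell-G_L)-(M_\ell-M_L)|\le cL$ for $L\le\ell\le n-L$;
\item[(iii)] $g_n>KL$.
\end{enumerate}
The first has probability at least $(1-\omega)^{2L}$. The second has
probability $1-O(n/L^2)=1-o(1)$, by Kolmogorov's inequality. The third
has probability $(n/N)^{KL}\ge(\omega/2)^{KL}$. It remains to see that
together they imply $\cC$.

For $\ell\le L$ we have $G_\ell=\ell$. In particular $G_L\le M_L$, so
$G_\ell\le M_\ell+cL\le k\ell$ for $L\le\ell\le n-L$. The bound
$G_\ell\le k\ell$ persists up to $\ell=n-1$, because the increments there
equal $1$. Finally $G_{n-L}\ge M_{n-L}-M_L-cL=kn-O(L)$, so (iii) gives
$G_n>kn$ if $K$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twins}]
Set $J=\lfloor n/\ln n\rfloor$ and
\[
Z=\sum_{J<j\le n}X_j,\qquad z=N^{-k}\sum_{J<j\le n}s_j .
\]

\emph{From the product to $e^{-Z}$.} By Lemmas~\ref{lem:product}
and~\ref{lem:early},
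\[
\EE\Big(1-\prod_{j\le J}(1-X_j)\Big)
=\PP(\text{there are twins among }v_1,\dots,v_J)\le J^2n^{-k}=o(n^{2-k}).
\]
Since $|1-x-e^{-x}|\le x^2$ on $[0,1]$, every code satisfies
\[
\Big|\prod_{J<j\le n}(1-X_j)-e^{-Z}\Big|
\le\sum_{J<j\le n}X_j^2\le nJ^{2-2k}=o(n^{2-k}).
\]
So Lemma~\ref{lem:product} with $m=n$ yields
\begin{equation}\label{eq:expZ}
\PP(\text{no twins})=\EE\,e^{-Z}+o(n^{2-k}).
\end{equation}

\emph{From $Z$ to $z$.} Under $\QQ$, the rows before row $j$ determine
$y_j$, and given these rows, row $j$ is flat with probability
$(y_j/N)^k$. The powers of $y_j$ cancel, and the conditional mean of
$X_j$ is exactly $s_jN^{-k}$. Hence the variables
\[
D_j=\one[y_j\ge j]\,\big(X_j-s_jN^{-k}\big),\qquad J<j\le n,
\]
are martingale differences under $\QQ$. They satisfy $|D_j|\le J^{1-k}$,
and on $\cC$ their sum is $Z-z$. Let $\eta=n^{2-k}/\ln n$.
By~\eqref{eq:cond}, the Azuma--Hoeffding inequality and
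Lemma~\ref{lem:cost},
\[
\PP(|Z-z|>\eta)
\le\frac{2}{\QQ(\cC)}\exp\Big(-\frac{\eta^2}{2nJ^{2-2k}}\Big)
\le\exp\Big(O(n^{2/3})-\frac{n}{3(\ln n)^{2k}}\Big),
\]
which is smaller than any power of $n$. On $[0,\infty)$ the function
$e^{-x}$ is $1$-Lipschitz and bounded by $1$, so
\begin{equation}\label{eq:expz}
\big|\EE\,e^{-Z}-e^{-z}\big|\le\eta+\PP(|Z-z|>\eta)=o(n^{2-k}).
\end{equation}

\emph{Averaging over the colours.} The sum
$\sigma=\sum_{j\le n}s_j=\binom{|\cT|}2+\binom{n-|\cT|}2$ counts the
pairs of states of equal colour, and $z=\sigma N^{-k}+O(J^2n^{-k})$.
By~\eqref{eq:expZ} and~\eqref{eq:expz}, the probability of having no
twins, given the colours, is $\exp(-\sigma N^{-k})+o(n^{2-k})$, uniformly
in the colours. We now remove this conditioning. By the law of large
numbers the bounded variable $\sigma/n^2$ tends to $\beta/2$ in $L^1$,
and $N^{-k}\sim\omega^kn^{-k}$. Therefore
\[
\EE\,\big|\sigma N^{-k}-\beta c_kn^{2-k}\big|=o(n^{2-k}),
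\]
and the Lipschitz bound for $e^{-x}$ completes the proof.
\end{proof}

\section{Algorithmic consequences}\label{sec:algo}

As observed in~\cite{BDS}, Theorem~\ref{thm:main} justifies generating
minimal automata by rejection.

\begin{corollary}
Draw independent automata from $\PP$ until a minimal one appears. The
expected number of draws tends to $e^{\beta c_2}$ for $k=2$ (about
$1.172$ when $b=1/2$), and to $1$ for $k\ge3$.
\end{corollary}

Proposition~\ref{prop:rare} also gives an error bound for a very simple
test of minimality.

\begin{corollary}
There is a test running in time $O(n)$ that accepts every minimal
automaton, and whose answer on an automaton drawn from $\PP$ is wrong
with probability $O(n^{1-k}(\ln n)^{2k})$.
\end{corollary}

\begin{proof}
Radix-sort the states by colour and row, and accept if there are no
twins. The probability of a wrong answer is $P_{\rm rare}$.
\end{proof}

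\end{document}
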